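# FREE SUBGROUPS OF BALANCED RELATIVE PRESENTATIONS

Claude

*Autonomous unpublished manuscript*

> Let $\tilde G$ be obtained from a group $G$ by adding $n$ generators and $n$ relators, and let $d$ be the determinant of the matrix of exponent sums. If $d\ne0$ and $G$ is an infinite group satisfying the Tits alternative, then $\tilde G$ satisfies it too. More precisely, $\tilde G$ has a nonabelian free subgroup unless it equals $G$, is virtually cyclic, or is virtually a solvable Baumslag–Solitar group. For $d=0$ we decide whether $\tilde G$ has a nonabelian free subgroup for every $G$ whose image in $\tilde G$ is infinite. Torsion is allowed, and the relators may have any form.
>
> *MSC:* 20F05, 20E06, 20E07, 20F70, 20J05.

## 0. Introduction

Write $F_2$ for the free group of rank two, and put $BS(1,k)=\langle a,b\mid b^{-1}ab=a^k\rangle$ for $k\ne0$. A one-relator group that does not contain $F_2$ is cyclic or isomorphic to some $BS(1,k)$ [Mo69]. Klyachko found the following relative version of this fact.

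**Klyachko's theorem** [Kl07]. *Let $G$ be torsion-free, and let $t$ have exponent sum $\pm1$ in $w\in G*\langle t\rangle$. If $\langle G,t\mid w=1\rangle$ does not contain $F_2$, then either $w$ is conjugate to $gt^{\pm1}$ with $g\in G$, or $G$ is cyclic and $\langle G,t\mid w=1\rangle\cong BS(1,2)$.*

Other exponent sums were left aside in [Kl07], because it was not known whether $G$ embeds in the resulting group. The embedding has now been proved [OAI26], but it gives no free subgroups beyond those of $G$. The diagram arguments behind Klyachko's theorem use all three restrictions: one relator, exponent sum $\pm1$, and no torsion.

We drop these restrictions and consider an arbitrary *balanced relative presentation*
$$
\tilde G=\langle G,x_1,\dots,x_n\mid w_1=\dots=w_n=1\rangle,\qquad w_j\in G*F(x_1,\dots,x_n),\quad n\ge1 .
$$
Its *determinant* $d$ is the determinant of the matrix whose $(j,i)$ entry is the exponent sum of $x_i$ in $w_j$. The usual ways of finding free subgroups (see, e.g., [BP78], [Kl06]) need a surplus of generators, and here there is none.

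**Theorem 1.** *Let $G$ be an infinite group that is virtually solvable or contains $F_2$, and let $d\ne0$. Then $\tilde G$ fails to contain $F_2$ precisely when one of the following holds:*

1) *$G$ is virtually solvable and $\tilde G=G$;*
2) *$G$ is virtually cyclic, and $\tilde G$ has a finite-index subgroup isomorphic to $\mathbb Z$ or to some $BS(1,k)$.*

*In particular, $\tilde G$ is virtually solvable or contains $F_2$.*

The second exception occurs for $G=\langle g\rangle$ with the relation $t^2=g$ or $g^{-1}tg=t^2$. When $G$ has torsion, the first exception need not be visible from the form of the relators. For example, if $a\in G$ has order two, then the relation $t^{t^a}=t^2$ forces $t=1$.

When $d=0$, the group $G$ need not embed in $\tilde G$. The only hypothesis we need in this case is that its image is infinite.

**Theorem 2.** *Let $G$ be any group, let $d=0$, and suppose that the image of $G$ in $\tilde G$ is infinite. Then $\tilde G$ contains $F_2$, unless this image is cyclic and $\tilde G\cong BS(1,k)$ for some $k$.*

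For $|d|\ge2$, solvability can be replaced by a much weaker condition. A group is *indicable* if it maps onto $\mathbb Z$.

**Theorem 3.** *If $|d|\ge2$ and $G$ is virtually indicable but not virtually cyclic, then $\tilde G$ contains $F_2$.*

In the setting of [Kl07], this gives the following.

**Corollary.** *Let $G$ be a torsion-free group that is virtually indicable, or is not finitely generated, or contains $F_2$. Let $t$ have nonzero exponent sum in $w\in G*\langle t\rangle$. Then $\tilde G=\langle G,t\mid w=1\rangle$ fails to contain $F_2$ precisely when one of the following holds:*

1) *$w$ is conjugate to $gt^{\pm1}$ with $g\in G$, and $G$ does not contain $F_2$;*
2) *$G$ is cyclic, and $\tilde G$ is isomorphic to $\mathbb Z$ or to some $BS(1,k)$.*

Theorem 2 settles exponent sum zero whenever the nontrivial torsion-free group $G$ embeds in $\tilde G$. Levin's conjecture predicts this embedding for every $w$ not conjugate into $G$. It is known for left-orderable $G$ [CL25], and we do not prove any new case of it.

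Two further questions remain open. Our method does not apply when the image of $G$ is finite. Also, we do not know whether Theorem 1 has an analogue for all infinite groups $G$ without free subgroups.

We use the following results.

**Solvability theorem** [OAI26]. *If the rows of the matrix of exponent sums of a finite relative presentation over a group $A$ are linearly independent, then $A$ embeds in the group presented.*

The same then holds for infinite presentations, since each consequence of the relators follows from finitely many of them. Theorem 2 does not use this result. When $G$ is virtually solvable, we apply it only to $G$ and to free products of solvable groups. These groups are hyperlinear, and for hyperlinear groups the result was known earlier [Pe08].

**Gerstenhaber–Rothaus theorem** [GR62]. *If $G$ is finite and $d\ne0$, then $G$ embeds in a finite quotient of $\tilde G$.*

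**Stallings' theorem** [St68]. *Let $A$ be a finitely generated torsion-free group. If $H^1(A;\mathbb ZA)\ne0$, then $A$ is infinite cyclic or a nontrivial free product. If the augmentation ideal of $\mathbb ZA$ is projective, then $A$ is free.*

**Bieri–Strebel theorem** [BS78]. *A finitely presented group that maps onto $\mathbb Z$ and does not contain $F_2$ is an ascending HNN extension of a finitely generated subgroup of the kernel.*

**Division ring theorem** [JLÁ20]. *If every nontrivial finitely generated subgroup of a group $A$ is indicable, then $\mathbb ZA$ embeds in a division ring.*

The plan of the proof is as follows. A homomorphism from a finite-index subgroup of $\tilde G$ onto $\mathbb Z$ defines a height on the 2-complex of the presentation. If there are no free subgroups, then every edge can be pushed upwards to infinity. The presentation is balanced, so a dimension count shows that the resulting infinite 2-chains are unique. Uniqueness then forces either $G$ or the kernel of the homomorphism to behave like a free product.

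Several ingredients come from the study of ordinary presentations. The splitting into half-spaces is due to Bieri and Strebel [BS80], and its homological interpretation to Sikorav [Si87]. Kochloukova [Ko06] proved that a square matrix over a Novikov ring with a one-sided inverse is invertible, and applied this to knot-like groups. Lemma 4 extends that principle to actions with infinite vertex stabilisers. Lemma 7 uses the towers of Howie [Ho81] and an argument of Adams [Ad55], along the lines of Wise [Wi22] and of Jaikin-Zapirain and Linton [JL25].

**Notation.** We put $x^y=y^{-1}xy$. The derived series of a group $K$ is $K\supseteq K'\supseteq K^{(2)}\supseteq\cdots$, and $K_v$ is the stabiliser of $v$ in $K$. The symbol $\dim$ denotes von Neumann dimension (see [Lü02, Chapter 1]). We freely use the fact that $A*_CB$ contains $F_2$ whenever $|A:C|\ge3$ and $|B:C|\ge2$.

## 1. The complex of a relative presentation

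Replacing $G$ by its image does not change $\tilde G$ or $d$. So we assume in Sections 1–3 that $G\subseteq\tilde G$. We also assume that each $w_j$, as written, contains a letter $x_i^{\pm1}$; if necessary, we append $x_1x_1^{-1}$.

**Lemma 1.** *If $G\ne\tilde G$ and $G$ is not finitely generated, then $\tilde G$ contains $F_2$.*

*Proof.* Let $G_0\subseteq G$ be generated by the coefficients of the relators, and let $\tilde G_0$ be given by the same relative presentation over $G_0$. The group $G_0$ embeds in $\tilde G_0$, because it embeds in $\tilde G$. Thus $\tilde G=G*_{G_0}\tilde G_0$, where $|G:G_0|=\infty$ and $\tilde G_0\ne G_0$. ∎

Let $T$ be the Bass–Serre tree of $G*F(x_1,\dots,x_n)$, regarded as a graph of groups with one vertex and $n$ loops. The normal closure $R$ of the relators acts freely on $T$. The graph $T/R$ has vertices $gG$ and edges $(g,i)$ going from $gG$ to $gx_iG$, where $g\in\tilde G$.

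For each $g\in\tilde G$ and each $j$, attach a face along the closed path obtained by reading $w_j$ from $g$. Call the resulting complex $X$. It is simply connected, because the faces kill $\pi_1(T/R)=R$.

The group $\tilde G$ acts transitively on the vertices of $X$, with stabilisers conjugate to $G$. It acts freely on the edges and on the faces, with $n$ orbits of each.

Let $K$ be any subgroup of $\tilde G$, and choose a maximal tree in $X/K$. Bass–Serre theory, applied to the preimage of $K$ in $G*F(x_1,\dots,x_n)$, gives a relative presentation
$$
K=\Bigl\langle\ \mathop{\ast}_v K_v,\ \text{edges of $X/K$ outside the tree}\ \Bigm|\ \text{faces of } X/K\ \Bigr\rangle. \tag{1}
$$
Here $v$ runs over suitable representatives of the $K$-orbits of vertices. The exponent sum of an edge $e$ in the relator of a face $f$ is the coefficient of $e$ in $\partial f$.

## 2. Chains that are infinite upwards

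In this section and the next we make the following assumptions.

- The group $G$ is infinite and finitely generated.
- $\Gamma$ is a finite-index subgroup of $\tilde G$ that does not contain $F_2$.
- $\chi\colon\Gamma\to\mathbb Z$ is an epimorphism that is either *steep* (nonzero on every $\Gamma_v$) or *flat* (zero on every $\Gamma_v$).

Put $M=\ker\chi$ and choose $\tau\in\Gamma$ with $\chi(\tau)=1$. Let $N$ be the number of $\Gamma$-orbits of edges of $X$. It is also the number of $\Gamma$-orbits of faces.

Give each edge an integer *height* $h(e)$ so that $h(ge)=h(e)+\chi(g)$ for $g\in\Gamma$. Let $X_{\ge a}$ be the graph formed by the edges of height at least $a$ and their endpoints.

**Lemma 2.** *After changing the signs of $\chi$ and $h$ if necessary, there is a constant $c_0$ with the following property: for every integer $a$, any two vertices of $X_{\ge a}$ are joined by a path in $X_{\ge a-c_0}$.*

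*Proof.* The group $\langle\tau\rangle$ acts on $X/M$ with finitely many orbits of cells. Choose a finite connected subcomplex $Y\subseteq X/M$ whose translates cover $X/M$ and such that $Y\cap\tau Y\ne\varnothing$. For $s\ge0$, let $X^+$, $X^-$ and $X^0$ be the preimages in $X$ of the connected complexes
$$
\bigcup_{j\ge0}\tau^jY,\qquad \bigcup_{j\le s}\tau^jY,\qquad \bigcup_{0\le j\le s}\tau^jY .
$$

Clearly $X=X^+\cup X^-$. Moreover, $X^+\cap X^-=X^0$ for all large $s$. Indeed, a cell of $X/M$ with an infinite $\tau$-orbit belongs to $\tau^jY$ only for $j$ in an interval of uniformly bounded length. The remaining cells are the vertices in the steep case; there are finitely many of them, and they all lie in $X^0/M$ for large $s$.

Take such an $s$. Form the graph whose vertices are the components of $X^+$ and of $X^-$, and whose edges are the components of $X^0$. It is a tree, since $X$ is simply connected, and its quotient by $M$ is a segment. Hence
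$$
M=M^+*_{M^0}M^-,
$$
where $M^+$, $M^-$, $M^0$ are the stabilisers of the components containing a fixed vertex over $Y$.

The group $M^+$ does not depend on $s$, and it is the increasing union of the groups $M^0$ as $s\to\infty$. If $|M^+:M^0|$ is finite, then after increasing $s$ we have $M^0=M^+$, and so $M=M^-$. If this index is infinite, then the absence of $F_2$ gives $M^0=M^-$, and so $M=M^+$.

Thus one of $X^+$, $X^-$ is connected. After a possible change of sign, we have a connected subcomplex and a constant $b$ such that the subcomplex contains all edges of height at least $b$ and no edge of height less than $-b$. Its translate by $\tau^{a-b}$ proves the lemma with $c_0=2b$. ∎

Fix the sign given by Lemma 2, keeping $\chi(\tau)=1$. Give the faces integer heights so that $h(gf)=h(f)+\chi(g)$ and $h(f)\le h(e)$ for every edge $e$ of $f$.

For $i=1,2$, let $C_i$ be the group of integral $i$-chains of $X$. Let $\hat C_i$ consist of the possibly infinite integral combinations of $i$-cells that involve only finitely many cells below any given height. Those supported in heights at least $a$ form the subgroup $\hat C_i^{\ge a}$. The boundary map extends to $\partial\colon\hat C_2\to\hat C_1$ and takes $\hat C_2^{\ge a}$ into $\hat C_1^{\ge a}$.

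Each edge $e$ has an initial and a terminal *half-edge*, and we give both the height $h(e)$. In the flat case, the heights of the half-edges at any one vertex differ by at most a constant $r$, because they form finitely many orbits under the stabiliser of that vertex. So in the flat case a chain in $\hat C_1$ has a well-defined boundary coefficient at each vertex, and these coefficients vanish on $\partial\hat C_2$.

**Lemma 3.** *There is an integer $c\ge0$ such that the following holds.*

*If $\chi$ is steep, there is a $\Gamma$-equivariant assignment $e\mapsto\beta(e)\in\hat C_2^{\ge h(e)-c}$, defined on edges, with $\partial\beta(e)=e$.*

*If $\chi$ is flat, there is a $\Gamma$-equivariant assignment $x\mapsto\rho(x)\in\hat C_1^{\ge h(x)-c}$, defined on half-edges, such that:*

1) *if $x$ is at the vertex $v$, then the boundary of $\rho(x)$ is $-v$;*
2) *if $x$ is at $v$ and $g\in\Gamma_v$, then $g\rho(x)-\rho(x)\in\partial\hat C_2^{\ge h(x)-c}$;*
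3) *if $e$ has initial half-edge $x$ and terminal half-edge $y$, then $e+\rho(y)-\rho(x)\in\partial\hat C_2^{\ge h(e)-c}$.*

*Proof.* All choices below are made on representatives of finitely many free $\Gamma$-orbits, and are then extended equivariantly and linearly. This provides the uniform constant $c$.

**Case 1:** $\chi$ is steep. Every $X_{\ge a}$ contains all vertices of $X$. By Lemma 2, each edge $e$ has the same endpoints as some path $\varphi(e)$ whose edges are all higher than $e$. Choose $H(e)\in C_2$ with $\partial H(e)=e-\varphi(e)$, and put
$$
\beta(e)=\sum_{j\ge0}H(\varphi^je).
$$
This sum belongs to $\hat C_2$, since $\varphi$ raises heights. Its boundary is $e$.

**Case 2:** $\chi$ is flat. We construct a graph $\Lambda$ whose vertices are the half-edges of $X$. Each edge of $X$ joins its two halves. We also add finitely many $\Gamma$-orbits of oriented *short* edges, each joining two half-edges at the same vertex, so that the half-edges at each vertex span a connected graph of short edges. This is possible because the groups $\Gamma_v$ are finitely generated.

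The group $\Gamma$ acts freely on $\Lambda$. Collapsing the short edges gives an equivariant map $\pi\colon\Lambda\to X$. Define the height of an edge of $\Lambda$ as the smaller of the heights of its endpoints. By Lemma 2, any two vertices of $\Lambda$ of height at least $a$ are joined by a path whose edges have height at least $a-c_0-r$.

For each vertex $x$ of $\Lambda$, choose a vertex $\varphi(x)$ of height $h(x)+c_0+r+1$ and a path $P(x)$ from $x$ to $\varphi(x)$. For each edge $\varepsilon$ from $x$ to $y$, choose a path $\varphi(\varepsilon)$ from $\varphi(x)$ to $\varphi(y)$ whose edges are all higher than $\varepsilon$. Then choose $H(\varepsilon)\in C_2$ with
$$
\partial H(\varepsilon)=\pi\bigl(\varepsilon+P(y)-\varphi(\varepsilon)-P(x)\bigr).
$$

Put $\rho(x)=\sum_{j\ge0}\pi P(\varphi^jx)$. This is a ray that starts at $\pi(x)$ and whose height tends to infinity, so 1) holds. Summing the last formula over the iterates of $\varphi$, we get
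$$
\partial\sum_{j\ge0}H(\varphi^j\varepsilon)=\pi(\varepsilon)+\rho(y)-\rho(x).
$$
For an edge of $X$ this is 3). Summing along a path of short edges from $x$ to $gx$ gives 2). ∎

The next lemma is where we use that the presentation is balanced.

**Lemma 4.** *The map $\partial\colon\hat C_2\to\hat C_1$ is injective.*

*Proof.* Take an integer $L\ge c$. Let $\mathcal H_i$ be the $\ell^2$-space on the $i$-cells with heights in $[0,L]$. At each height there are exactly $N$ free $M$-orbits of edges and $N$ of faces. So $\mathcal H_1$ and $\mathcal H_2$ are Hilbert $M$-modules of the same dimension $N(L+1)$.

Write $[\,\cdot\,]$ for the operation of discarding all cells higher than $L$. The formula $Df=[\partial f]$ defines a bounded $M$-equivariant operator $D\colon\mathcal H_2\to\mathcal H_1$. By the choice of the heights of faces,
$$
D[\zeta]=[\partial\zeta]\quad\text{for all }\zeta\in\hat C_2^{\ge0}. \tag{2}
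$$

We claim that every edge $e$ with $c\le h(e)\le L$ lies in the closure of the image of $D$. In the steep case, $e=D[\beta(e)]$. In the flat case, let the initial and terminal half-edges $x$ and $y$ of $e$ be at the vertices $u$ and $v$. By (2) and Lemma 3, the image of $D$ contains
$$
e+g[\rho(y)]-g'[\rho(x)]\quad\text{for all } g\in\Gamma_v,\ g'\in\Gamma_u .
$$
The groups $\Gamma_v$ and $\Gamma_u$ are infinite and act freely on edges. As $g$ and $g'$ run through sequences of distinct elements, the last two terms tend weakly to zero. A closed subspace is weakly closed, so the claim follows.

Since $\dim\mathcal H_1=\dim\mathcal H_2$, we obtain
$$
\dim\ker D\le Nc. \tag{3}
$$

Now suppose that $0\ne\zeta\in\hat C_2$ and $\partial\zeta=0$. After a translation, the lowest nonzero homogeneous part $\zeta_0$ of $\zeta$ has height $0$. Let $\delta>0$ be the dimension of the closed span of $M\zeta_0$. The closed span of $M\tau^j\zeta_0$ also has dimension $\delta$, because $\tau$ normalises $M$.

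For $0\le j\le L+1$, let $Z_j$ be the part of $\ker D$ supported in heights at least $j$. By (2), $[\tau^j\zeta]\in Z_j$. For $j\le L$, the projection of $Z_j$ to height $j$ has kernel $Z_{j+1}$, and its image contains $M\tau^j\zeta_0$. Therefore $\dim Z_j\ge\dim Z_{j+1}+\delta$, and so $\dim\ker D\ge(L+1)\delta$. For large $L$ this contradicts (3). ∎

## 3. Subgroups of the kernel

**Lemma 5.** *If $\chi$ is flat, then every $\Gamma_v$ is infinite cyclic.*

*Proof.* Fix a half-edge $x$ at $v$. By Lemmas 3 and 4, for each $g\in\Gamma_v$ there is a unique $\sigma(g)\in\hat C_2^{\ge h(x)-c}$ with
$$
\partial\sigma(g)=g\rho(x)-\rho(x).
$$
Uniqueness gives $\sigma(gg')=\sigma(g)+g\sigma(g')$. The group $\Gamma_v$ preserves heights. So the part $\sigma_j$ of $\sigma$ at height $j$ is a 1-cocycle with values in a free $\mathbb Z\Gamma_v$-module, namely the module of finite 2-chains of height $j$.

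Let $A$ be a nontrivial finitely generated subgroup of $\Gamma_v$, and suppose that $H^1(A;\mathbb ZA)=0$. Since $A$ is finitely generated, its first cohomology with coefficients in any free module also vanishes. Hence for each $j\ge h(x)-c$ there is a finite 2-chain $\theta_j$ of height $j$ such that $\sigma_j(g)=g\theta_j-\theta_j$ for all $g\in A$. The chain
$$
\gamma=\rho(x)-\partial\sum_j\theta_j\in\hat C_1
$$
is then $A$-invariant, and its boundary coefficient at $v$ is $-1$.

But $A$ fixes $v$ and acts freely on edges. If $A$ is infinite, then $\gamma=0$, because $\gamma$ has finite support at each height. If $A$ is finite, then the boundary coefficient of $\gamma$ at $v$ is divisible by $|A|$. Both conclusions are impossible.

Thus $H^1(A;\mathbb ZA)\ne0$ for every such $A$. This cohomology group vanishes for finite groups, so $\Gamma_v$ is torsion-free. By Stallings' theorem, $\Gamma_v$ is infinite cyclic or a free product of two infinite groups. In the latter case it would contain $F_2$. ∎

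**Lemma 6.** *Let $\chi$ be steep, and let $K\subseteq M$ be a subgroup. Then:*

1) *for every right $\mathbb ZK$-module $W$, the map $W\otimes_{\mathbb ZK}C_2\to W\otimes_{\mathbb ZK}C_1$ is injective;*
2) *$K$ contains a copy of the free product of the groups $K_v$, taken one for each $K$-orbit of vertices;*
3) *$K'\cap K_v=(K_v)'$ for every vertex $v$.*

*Proof.* Extend $\beta$ linearly to $C_1$. For each face $f$ we have $\partial\beta\partial f=\partial f$, so $\beta\partial f=f$ by Lemma 4.

Let $J$ be a finite set of heights, and let $C_2^J$ be the direct summand of $C_2$ spanned by the faces with heights in $J$. Keeping only these faces in $\beta$ gives a $\mathbb ZM$-homomorphism $C_1\to C_2^J$, which is a left inverse of $\partial|_{C_2^J}$. Every element of $W\otimes_{\mathbb ZK}C_2$ belongs to some $W\otimes_{\mathbb ZK}C_2^J$. This proves 1).

Taking $W=\mathbb Z$ gives $H_2(X/K;\mathbb Z)=0$. A 1-cycle supported in a tree is zero, so the rows of the matrix of exponent sums of presentation (1) are linearly independent. Now 2) follows from the solvability theorem.

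The same independence shows that no nontrivial combination of the abelianised relators of (1) lies in $\bigoplus_vK_v/(K_v)'$. This direct sum therefore embeds in $K/K'$, which proves 3). ∎

**Lemma 7.** *If $\chi$ is steep, then a subgroup of $M$ acting freely on the vertices of $X$ is torsion-free and locally cyclic.*

*Proof.* Let $K$ be a nontrivial finitely generated subgroup of $M$ acting freely on the vertices. We must show that $K\cong\mathbb Z$. The complex $Z=X/K$ has fundamental group $K$ and universal cover $X$. By Lemma 6, $H_2(Z;W)=0$ for every $\mathbb ZK$-module $W$.

We first prove that $K$ is indicable. Suppose that it is not. Then $K$ is a quotient of a finitely presented group with finite abelianisation. So, after subdividing $Z$, we can find a finite connected simplicial complex $Y_0$ with $H^1(Y_0;\mathbb Z)=0$ and a simplicial map $Y_0\to Z$ that is surjective on fundamental groups.

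Consider the simplicial factorisations $Y_0\to Y\to Z$ of this map such that:

- $Y_0\to Y$ is surjective and $Y$ has dimension at most two;
- $H_2(Y;W)=0$ for every coefficient system $W$ pulled back from $Z$.

The image of $Y_0$ in $Z$ gives one such factorisation. Choose one in which $Y$ has the greatest number of vertices.

Suppose that $Y$ has a connected infinite cyclic cover $Y_\infty$, with deck group $\langle z\rangle$. Its chain groups with coefficients in $W$ are direct sums of copies of $W[z^{\pm1}]$. A nonzero 2-cycle could be divided by the highest possible power of $z-1$ and then evaluated at $z=1$. This would give a nonzero element of $H_2(Y;W)$. So $H_2(Y_\infty;W)=0$.

Since $H^1(Y_0;\mathbb Z)=0$, the map $Y_0\to Y$ lifts to $Y_\infty$. The image of the lift gives another factorisation of the same kind, and it maps onto $Y$. By maximality, this map is bijective on vertices, so it is an isomorphism. Then the connected cover $Y_\infty\to Y$ has a section, which is impossible.

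Thus $H^1(Y;\mathbb Z)=0$, and the Euler characteristic of $Y$ is at least $1$. On the other hand, this Euler characteristic is the alternating sum of the $\ell^2$-Betti numbers of the connected $K$-cover of $Y$. The second of these numbers is zero, since $H_2(Y;\ell^2K)=0$. The zeroth is $1/|K|\le1/2$. This contradiction shows that $K$ is indicable.

The argument applies to every nontrivial finitely generated subgroup of $K$. Hence $K$ is torsion-free, and $\mathbb ZK$ embeds in a division ring $\mathcal D$.

The complex $X$ is simply connected and $H_2(X)=0$, so it is contractible. For the augmentation ideal $I$ of $\mathbb ZK$, this gives $\operatorname{Tor}_1(W,I)=H_2(K;W)=0$ for all $W$. So $I$ is a flat module.

Write $I=F/S$, where $F$ is a free module of finite rank. Choose $s_1,\dots,s_m\in S$ spanning the same subspace of $\mathcal D\otimes F$ as $S$. By flatness, there is a homomorphism $F\to S$ fixing $s_1,\dots,s_m$ [La99, (4.23)]. Regard it as an endomorphism of $F$ and extend it $\mathcal D$-linearly. The extension fixes the span of the $s_i$, so the homomorphism fixes all of $S$. Therefore $S$ is a direct summand of $F$, and $I$ is projective.

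By Stallings' theorem, $K$ is free. It does not contain $F_2$, so $K\cong\mathbb Z$. ∎

The last lemma of this section concerns ordinary presentations and does not refer to the standing assumptions. Wilson [Wil96] proved it for solvable groups, and Hillman [Hi02, Chapter 2] under a coherence hypothesis. That hypothesis can also be removed by the methods of [Wi22] and [JL25], so we do not claim the lemma as new.

**Lemma 8.** *If a group with $m+1$ generators and $m$ relators does not contain $F_2$, then it is isomorphic to $\mathbb Z$ or to some $BS(1,k)$.*

*Proof.* We may assume that $m\ge1$. The group has an epimorphism $\chi$ onto $\mathbb Z$, and $\chi(y)\ne0$ for one of the generators $y$. Regard the presentation as a balanced relative presentation over the infinite cyclic group $\langle y\rangle$, and take $\Gamma$ to be the whole group.

Then $\chi$ is steep, and $M$ acts freely on the vertices of $X$. By Lemma 7, $M$ is torsion-free and locally cyclic. By the Bieri–Strebel theorem, $\Gamma$ is an ascending HNN extension of a trivial or infinite cyclic group. ∎

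## 4. Proof of Theorem 2

Replace $G$ by its image, and suppose that $\tilde G$ does not contain $F_2$. Since $d=0$, there is an epimorphism $\chi\colon\tilde G\to\mathbb Z$ with $\chi(G)=0$. In particular, $G\ne\tilde G$, so $G$ is finitely generated by Lemma 1.

Take $\Gamma=\tilde G$. The epimorphism $\chi$ is flat, so $G\cong\mathbb Z$ by Lemma 5. Hence $\tilde G$ has an ordinary presentation with $n+1$ generators and $n$ relators. It is not cyclic, because $\ker\chi$ is infinite. By Lemma 8, $\tilde G\cong BS(1,k)$ for some $k$. ∎

## 5. Proof of Theorems 1 and 3

In the exceptional cases of Theorem 1, the group $\tilde G$ is virtually solvable and so does not contain $F_2$.

Conversely, assume the hypotheses of either theorem, and suppose that $\tilde G$ does not contain $F_2$. By the solvability theorem, $G\subseteq\tilde G$. So in Theorem 1 the group $G$ is virtually solvable. If $\tilde G=G$, we are in the first exceptional case; this cannot happen in Theorem 3, where $\tilde G$ has a quotient of order $|d|\ge2$ in which $G$ is trivial.

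From now on, let $\tilde G\ne G$. By Lemma 1, $G$ is finitely generated. An infinite finitely generated virtually solvable group is virtually indicable, so in both theorems $G$ has an indicable normal subgroup $G_1$ of finite index. Choose $G_1$ solvable if $G$ is virtually solvable, and cyclic if $G$ is virtually cyclic.

The Gerstenhaber–Rothaus theorem, applied over $G/G_1$, gives a finite-index normal subgroup $\Gamma_1$ of $\tilde G$ with $\Gamma_1\cap G=G_1$. The subgroup $\Gamma_2=G\tilde G'$ is normal and has index $|d|$. Put $\Gamma=\Gamma_1\cap\Gamma_2$.

All the stabilisers $\Gamma_v$ are isomorphic to $G_1$. The number $V$ of $\Gamma$-orbits of vertices satisfies
$$
V=|\tilde G:\Gamma G|\ge|d|. \tag{4}
$$
By (1), $\Gamma$ is a quotient of the free product of $V$ copies of $G_1$ and a free group of rank $N-V+1$ by $N$ relators. Its abelianisation therefore has rank at least $V+(N-V+1)-N=1$.

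**Case 1:** $G$ is virtually cyclic. Then $G_1\cong\mathbb Z$, so $\Gamma$ has $N+1$ generators and $N$ relators. Lemma 8 gives the second exceptional case of Theorem 1.

**Case 2:** $G$ is not virtually cyclic. We shall reach a contradiction.

The group $\Gamma$ is indicable, and by Lemma 5 no epimorphism $\Gamma\to\mathbb Z$ is flat. So some homomorphism $\Gamma\to\mathbb Z$ is nonzero on some vertex stabiliser. Since $\Gamma$ is normal in $\tilde G$ and $\tilde G$ is transitive on vertices, such a homomorphism exists for each vertex. There are only finitely many $\Gamma$-orbits of vertices, so a suitable integral combination of these homomorphisms is nonzero on all vertex stabilisers. After rescaling, we obtain a steep epimorphism $\chi\colon\Gamma\to\mathbb Z$. Let $M$ be its kernel.

Each $M_v$ is infinite, because $\Gamma_v$ is not virtually cyclic. By part 2) of Lemma 6, $M$ is transitive on the vertices of $X$. Hence $V=1$, and $|d|=1$ by (4). This proves Theorem 3.

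It remains to treat the case where $G_1$ is solvable. The groups $M_v$ are conjugate in $M$; let $l\ge1$ be their derived length. Repeated application of part 3) of Lemma 6 gives
$$
M^{(j)}\cap M_v=(M_v)^{(j)}\quad\text{for all $j$ and $v$}. \tag{5}
$$
So the normal subgroup $P=M^{(l)}$ of $M$ acts freely on the vertices. By Lemma 7, it is isomorphic to a subgroup of $\mathbb Q$.

We claim that $P$ is trivial. Suppose not, and fix a vertex $v$. Conjugation by an element of $M_v$ acts on $P$ as multiplication by a nonzero rational number. Choose $a\in M_v\setminus\{1\}$ as follows. If this action is not faithful, take $a$ in its kernel. Otherwise $M_v$ is an infinite subgroup of $\mathbb Q^\times$, and we take $a$ of infinite order.

Let $y\mapsto aya^{-1}$ be multiplication by $q$ on $P$. Choose an odd prime $p$ dividing neither the numerator nor the denominator of $q$. If $q\ne1$, replace $a$ by a nontrivial power so that $q\equiv1\pmod p$.

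Take $y\in P\setminus\{1\}$. Let $P_0\subseteq P$ be the subgroup written additively as $p\,\mathbb Z[q^{\pm1}]\,y$, and put $K=P_0\langle a\rangle$. The elements $1,y,y^2$ are distinct modulo $P_0$, and $y^iay^{-i}a^{-1}\in P_0$ for all $i$. It follows that the $K$-orbit of the vertex $y^iv$ is $y^iP_0v$. Since $P$ acts freely, the vertices $v$, $yv$, $y^2v$ lie in three different $K$-orbits.

The stabiliser of $y^iv$ in $K$ contains the nontrivial element $y^iay^{-i}$. By part 2) of Lemma 6, $K$ contains a free product of three nontrivial groups, and hence contains $F_2$. This contradiction proves the claim.

Thus $B=M^{(l-1)}$ is abelian. By (5), all its vertex stabilisers are nontrivial. An abelian group contains no nontrivial free product, so part 2) of Lemma 6 shows that $B$ is transitive on vertices. Therefore $B_v$ fixes every vertex. Applying part 2) of Lemma 6 once more, now to the abelian group $B_v$, we see that $X$ has only one vertex. This means that $\tilde G=G$, contrary to our assumption. ∎

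## 6. Proof of the corollary

In the two listed cases, $\tilde G$ clearly does not contain $F_2$. Conversely, suppose that $\tilde G$ does not contain $F_2$. By the solvability theorem, $G\subseteq\tilde G$, so $G$ does not contain $F_2$ either.

If the exponent sum is $\pm1$, Klyachko's theorem applies. Otherwise $G\ne\tilde G$, so $G$ is finitely generated by Lemma 1, and is therefore virtually indicable by hypothesis. By Theorem 3, $G$ is virtually cyclic. Being torsion-free, it is cyclic. So $\tilde G$ has two generators and one relator, and Lemma 8 completes the proof. ∎

## REFERENCES

[Ad55] Adams J. F. A new proof of a theorem of W. H. Cockcroft // J. London Math. Soc. 1955. V.30. P.482–488.

[BP78] Baumslag B., Pride S. J. Groups with two more generators than relators // J. London Math. Soc. (2). 1978. V.17. P.425–426.

[BS78] Bieri R., Strebel R. Almost finitely presented soluble groups // Comment. Math. Helv. 1978. V.53. P.258–278.

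[BS80] Bieri R., Strebel R. Valuations and finitely presented metabelian groups // Proc. London Math. Soc. (3). 1980. V.41. P.439–464.

[CL25] Chen L., Lodha Y. The Wiegold problem and free products of left-orderable groups // arXiv:2510.26073.

[GR62] Gerstenhaber M., Rothaus O. S. The solution of sets of equations in groups // Proc. Nat. Acad. Sci. USA. 1962. V.48. P.1531–1533.

[Hi02] Hillman J. A. Four-manifolds, geometries and knots. Geometry and Topology Monographs. V.5. 2002.

[Ho81] Howie J. On pairs of 2-complexes and systems of equations over groups // J. Reine Angew. Math. 1981. V.324. P.165–174.

[JL25] Jaikin-Zapirain A., Linton M. On the coherence of one-relator groups and their group algebras // Ann. of Math. (2). 2025. V.201.

[JLÁ20] Jaikin-Zapirain A., López-Álvarez D. The strong Atiyah and Lück approximation conjectures for one-relator groups // Math. Ann. 2020. V.376. P.1741–1793.

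[Kl06] Klyachko A. A. The SQ-universality of one-relator relative presentations // arXiv:math/0603468.

[Kl07] Klyachko A. A. Free subgroups of one-relator relative presentations // Algebra and Logic. 2007. V.46. See also arXiv:math/0510582.

[Ko06] Kochloukova D. H. Some Novikov rings that are von Neumann finite and knot-like groups // Comment. Math. Helv. 2006. V.81. P.931–943.

[La99] Lam T. Y. Lectures on modules and rings. Springer, New York, 1999.

[Lü02] Lück W. $L^2$-invariants: theory and applications to geometry and $K$-theory. Springer, Berlin, 2002.

[Mo69] Moldavanskii D. I. On a theorem of Magnus (in Russian) // Uch. Zap. Ivanovsk. Gos. Ped. Inst. 1969. V.44. P.26–28.

[OAI26] OpenAI. Nonsingular systems of equations over arbitrary groups. Preprint, October 2026, github.com/openai/math.

[Pe08] Pestov V. G. Hyperlinear and sofic groups: a brief guide // Bull. Symbolic Logic. 2008. V.14. P.449–480.

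[Si87] Sikorav J.-C. Homologie de Novikov associée à une classe de cohomologie réelle de degré un. Thèse d'État, Orsay, 1987.

[St68] Stallings J. R. On torsion-free groups with infinitely many ends // Ann. of Math. (2). 1968. V.88. P.312–334.

[Wi22] Wise D. T. Coherence, local indicability and nonpositive immersions // J. Inst. Math. Jussieu. 2022. V.21. P.659–674.

[Wil96] Wilson J. S. Soluble groups of deficiency 1 // Bull. London Math. Soc. 1996. V.28. P.476–480.
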